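\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}^{1}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\AdS}{\mathrm{AdS}_{3}}
\newcommand{\RMQ}{\mathcal{RMQ}(\Sigma)}
\newcommand{\GH}{\mathcal{GH}^{reg}(\Sigma)}
\newcommand{\DF}{\widehat{\mathcal{DF}}(\Sigma)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

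\title[Parameterising regular AdS structures]{A short proof of the parameterisation of\\ regular anti-de Sitter structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tamburelli showed that regular globally hyperbolic anti-de Sitter structures over a punctured surface can be described either by quadratic differentials with at most double poles, or by two points of Fricke space together with a sign at each common boundary component. We give a short, self-contained proof. It needs no asymptotic theory of differential equations, no existence theorem for harmonic maps and no solution of the asymptotic Plateau problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Globally hyperbolic maximal (GHM) anti-de Sitter three-manifolds with a closed Cauchy surface of genus at least two have two well-known descriptions. Mess (\cite{Mess}) classified them by pairs of hyperbolic metrics. Krasnov and Schlenker (\cite{KS}) classified them by the conformal structure and the holomorphic quadratic differential of their maximal surface. Tamburelli (\cite{Tam}) extended this picture to an oriented surface $\Sigma$ with $k\geq1$ punctures and $\chi(\Sigma)<0$. The purpose of this paper is to give a simpler proof of his results, which we now state.

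Let $\RMQ$ be the bundle of pairs $(X,q)$, where $X$ lies in the Teichm\"uller space of $\Sigma$ and $q$ is a holomorphic quadratic differential on $X$ with at most double poles at the punctures. The \emph{residue} $R$ at a puncture is the coefficient of $dz^{2}/z^{2}$.

\begin{thmx}\label{A}
For every $(X,q)\in\RMQ$ there is a complete conformal maximal embedding $\sigma:\tilde X\to\AdS$ with second fundamental form $\Re(q)$. It is unique up to isometry, and equivariant under a representation $\rho=(\rho_l,\rho_r):\pi_1(\Sigma)\to\PSL\times\PSL$.
\end{thmx}

\begin{thmx}\label{B}
The representations $\rho_l,\rho_r$ are the holonomies of hyperbolic metrics $h_l,h_r$ on $\Sigma$ with cusps and geodesic boundary. At a puncture of residue $R$ the boundary lengths are
\[
\ell_l=2\pi\sqrt{2(|R|-\Im R)},\qquad \ell_r=2\pi\sqrt{2(|R|+\Im R)},
\]
where length zero means a cusp. So the two peripheral holonomies are both hyperbolic if $\Re R\neq0$, both parabolic if $R=0$, and one of each kind otherwise.
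\end{thmx}

\begin{thmx}\label{C}
The boundary at infinity $\Gamma\subset\RP\times\RP$ of $\sigma(\tilde X)$ is a locally achronal circle. It consists of the closure of the set of pairs of attracting fixed points of $\rho$ together with, for each lift of each puncture, a future-directed saw-tooth if $\Re R>0$, a past-directed saw-tooth if $\Re R<0$, and a light-like segment if $\Re R=0\neq R$.
\end{thmx}

The pair $(\rho,\Gamma)$ determines a GHM structure $\Psi(X,q)$ on $\Sigma\times\R$. Such structures are called \emph{regular}, and they form a space $\GH$. Let $\DF$ be the set of tuples $(h_l,h_r,\epsilon_1,\dots,\epsilon_k)$ in which $h_l,h_r$ are points of the Fricke space of $\Sigma$, with $\epsilon_j=\pm1$ if the $j$-th end is a geodesic boundary for both, and $\epsilon_j=0$ if not. The main theorem is the following.

\begin{thmx}\label{D}
The map $\Phi:\RMQ\to\DF$ given by
\[
\Phi(X,q)=(h_l,h_r,\sgn\Re R_1,\dots,\sgn\Re R_k)
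\]
is a bijection. It factors through $\Psi$, and for the topologies of Section \ref{sec:background} both maps $\RMQ\to\GH\to\DF$ are homeomorphisms.
\end{thmx}

It has the following application.

\begin{thmx}\label{E}
If $h,h'$ are points of Fricke space and $n$ ends are geodesic boundaries for both, there are $2^{n}$ distinct minimal Lagrangian diffeomorphisms $(\Sigma,h)\to(\Sigma,h')$, isotopic to the identity, that extend continuously to no boundary component.
\end{thmx}

The proof in \cite{Tam} uses barriers to obtain a rate of decay for the conformal factor. This rate is fed into the asymptotic integration of a $4\times4$ system, in the manner of Loftin (\cite{Lof}), and the ends of $h_l,h_r$ are recognised through Wolf's work on harmonic maps of infinite energy (\cite{Wolf}). Theorem \ref{D} is then proved stratum by stratum, with uniqueness and compactness arguments for maximal surfaces taken from \cite{TamP}. Some of these steps can now be quoted from the solution of the asymptotic Plateau problem (\cite{LTW}, \cite{SST}) or from Sagman's work (\cite{Sag}), but those are substantial theorems and we use none of them. Our proof is shorter for three reasons.
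\begin{enumerate}[i)]
\item We write $\sigma=F_lF_r^{-1}$ with $2\times2$ frames, and follow the eigenvectors of a peripheral holonomy in these frames. They are eigenvectors of a convergent family of matrices, so their directions converge, and no rate of decay is needed. This one observation (Lemma \ref{lm:key}) yields the geodesic boundaries, the saw-teeth and Theorem \ref{E}.
\item The number $\ell_l^2-\ell_r^2+2i\epsilon\ell_l\ell_r$ is a constant multiple of the residue. Taken as a coordinate, it makes $\DF$ a Euclidean space, so there are no strata to treat.
\item Properness follows from an elementary inequality between distances.
\end{enumerate}

Several ingredients are known, and we reprove them because the proofs take a few lines. Proposition \ref{prop:pde} is due to Wan and Wan--Au (\cite{Wan}, \cite{WA}; see also \cite{Li}). The description of maximal surfaces by their two Gauss maps is classical (\cite{AAW}, \cite{KS}). Lemma \ref{lm:graph} is standard; its distance inequality is taken from Collier, Tholozan and Toulisse (\cite[Proposition 3.39]{CTT}), who use it to compare length spectra. The maximum principle in Proposition \ref{prop:inj} is that of \cite{CTT}, \cite{TamP} and \cite{LTW}. Invariance of domain already appears in \cite{Tam}, and coordinates of Fenchel--Nielsen type for regular structures appear in \cite{TamF}, following \cite{LZ}.

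Three remarks will help in comparing statements. Uniqueness in Theorem \ref{A} is proved in \cite{Tam} among metrics comparable to a fixed complete one, and here among all complete metrics. The length formulas of \cite{Tam} are written for the second fundamental form $\Re(2q)$ and with the labels $l,r$ exchanged. Finally, if $h,h'$ have $b,b'$ boundary components, a change of marking makes $n=\min(b,b')$, which is the count stated there.

\subsection*{Outline of the paper}
Section \ref{sec:background} fixes the notation and lists the classical facts that we assume. Sections \ref{sec:max} to \ref{sec:lag} prove Theorems \ref{A} to \ref{E}, in that order.

\section{Background material}\label{sec:background}

\subsection{Anti-de Sitter space}
Identify $\R^2$ with $\C$ and let $\kappa$ be complex conjugation. Every real $2\times2$ matrix can be written $x=\mu+\nu\kappa$ with $\mu,\nu\in\C$, and the form
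\[
\langle x,x\rangle=-\det x=|\nu|^2-|\mu|^2
\]
has signature $(2,2)$. It makes $\SL$ a Lorentzian manifold of curvature $-1$, which doubly covers $\AdS=\PSL$. A pair $(g_l,g_r)$ acts isometrically by $x\mapsto g_lxg_r^{-1}$. The boundary $\partial_\infty\AdS$ consists of the matrices of rank one up to scale. Taking image and kernel identifies it equivariantly with $\RP\times\RP$.

Let $H=\{p=(p_0,p_1)\in\R\times\C : |p|=1,\ p_0>0\}$ be the hemisphere, with spherical distance $d$. The points of $\SL$ are the matrices $x(p,t)=(e^{it}+p_1\kappa)/p_0$, and
\begin{equation}\label{eq:product}
p_0p_0'\bigl(1+\langle x(p,t),x(p',t')\rangle\bigr)=\cos d(p,p')-\cos(t-t').
\end{equation}
The metric is $(|dp|^2-dt^2)/p_0^2$, where $|dp|^2/p_0^2$ is the complete hyperbolic metric of $H$. The future is the direction of increasing $t$.

Over the equator lie the matrices $e^{it}+e^{i\theta}\kappa$. Their image and kernel are the lines of angles
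\begin{equation}\label{eq:angles}
(\theta+t)/2\qquad\text{and}\qquad(\theta-t+\pi)/2 .
\end{equation}
Orient $\RP$ by increasing angle. Then horizontal and vertical segments of $\RP\times\RP$ are light-like. Traversed positively, the former point to the future and the latter to the past. A positive horizontal segment followed by a positive vertical one is a \emph{future-directed saw-tooth}; in the opposite order they form a \emph{past-directed} one.

\subsection{Complete space-like surfaces}
Let $\D$ be the unit disc and $h_0$ its Poincar\'e metric, of curvature $-1$.

\begin{lemma}\label{lm:graph}
Let $\sigma:\D\to\SL$ be a space-like immersion whose induced metric $I$ is complete. Then $\sigma$ is an embedding, and its image $S$ is the graph of a function $t:H\to\R$ with a $1$-Lipschitz extension to $(\overline H,d)$. Let $\hat\Gamma$ be the curve $e^{it(\theta)}+e^{i\theta}\kappa$ over the equator. For all $x,x'\in S$ and $\xi\in\hat\Gamma$,
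\begin{equation}\label{eq:dist}
\langle x,\xi\rangle<0\qquad\text{and}\qquad\cosh d_I(x,x')\leq-\langle x,x'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The projection from $(\D,I)$ to the hyperbolic plane $H$ does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. So $S$ is a graph, and $|dt|<1$ in the spherical metric because $S$ is space-like. Thus $t$ extends to $\overline H$, and $|t(p)-t(p')|<d(p,p')<\pi$ for distinct $p\in H$ and $p'\in\overline H$. By \eqref{eq:product} and its limit as $p_0'\to0$, we have $\langle x,x'\rangle<-1$ for $x\neq x'$, and $\langle x,\xi\rangle<0$.

In particular $x,x'$ lie on a space-like geodesic, and after an isometry both lie in the plane $\{t=0\}$. Their projections to $H$ are then at hyperbolic distance $\operatorname{arccosh}(-\langle x,x'\rangle)$. The geodesic between the projections lifts to a path in $S$ that is no longer.
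\end{proof}

By \eqref{eq:dist}, neither $S$ nor $\hat\Gamma$ contains antipodal points. So $S$ embeds in $\AdS$, and its boundary at infinity is an embedded circle $\Gamma$ with two disjoint lifts $\pm\hat\Gamma$. Since $t$ is $1$-Lipschitz, $\Gamma$ is locally achronal. By \eqref{eq:angles} it is also \emph{monotone}: along $\Gamma$, each coordinate is weakly increasing and goes once around $\RP$.

If $\sigma$ is equivariant under a representation $\rho$ of $\pi_1(\Sigma)$, the quotient of the domain of dependence of $\Gamma$ is a GHM structure on $\Sigma\times\R$ (\cite{Mess}, \cite{Bar}). As in \cite[Section 5]{Tam}, we identify this structure with the pair $(\rho,\Gamma)$ modulo $\PSL\times\PSL$. The topology is given by convergence of representations and Hausdorff convergence of curves. We work only with these pairs.

\subsection{The parameter spaces}\label{sec:spaces}
We use the following classical facts (see \cite{Abi}, \cite{BG}). Let $g$ be the genus of $\Sigma$ and $m=6g-6+2k$. The Fricke space consists of the marked hyperbolic structures on $\Sigma$ in which each end is a cusp or is bounded by a closed geodesic, topologised by their holonomies. Fenchel--Nielsen coordinates identify it with $\R^m\times[0,\infty)^k$, the last $k$ coordinates being the boundary lengths.

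Teichm\"uller space is the locus where these lengths vanish. Its holonomies $\phi$ form a closed set of representations, and we write its points as $X=\D/\phi(\pi_1(\Sigma))$. By Riemann--Roch, the vector bundle $\RMQ$ has real rank $m+2k$, so it is a manifold of dimension $2m+2k$. We regard $q$ as a $\phi$-invariant differential on $\D$. Given $\phi_n\to\phi$, convergence in the bundle means that $q_n\to q$ locally uniformly.

Consider the triples $(\ell_l,\ell_r,\epsilon)$ that can occur at one puncture of an element of $\DF$. Taking square roots shows that
\begin{equation}\label{eq:coord}
(\ell_l,\ell_r,\epsilon)\longmapsto\ell_l^2-\ell_r^2+2i\epsilon\,\ell_l\ell_r
\end{equation}
maps them bijectively onto $\C$, and that $\ell_l,\ell_r$ are continuous functions of the image. Together with the remaining Fenchel--Nielsen coordinates, this gives a bijection
\[
\DF\cong\R^{2m}\times\C^k,
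\]
which we use to topologise $\DF$.

We take $\h^2=\SL/\SO$, identified with $(\D,h_0)$ by $[\mu+\nu\kappa]\mapsto\nu/\bar\mu$. Its oriented boundary is $\RP$. Given a point of Fricke space and $\gamma\neq1$, let $x^+(\gamma)$ and $x^-(\gamma)$ be the attracting and repelling fixed points of the holonomy of $\gamma$; they coincide if it is parabolic. Call $\gamma$ \emph{peripheral} if it goes once around a puncture, leaving it on the left. For such $\gamma$, let $J(\gamma)$ be the closed positive arc from $x^+(\gamma)$ to $x^-(\gamma)$, reduced to a point in the parabolic case. The limit set is the closure of the set of all attracting fixed points. Its complement is the disjoint union of the interiors of the arcs $J(\gamma)$.

\subsection{The maximum principle}
Apart from standard elliptic theory on bounded plane domains, our only analytic tool is Omori's theorem (\cite{Omo}). \emph{Let $f$ be a smooth function, bounded above, on a complete Riemannian manifold whose sectional curvature is bounded below. Then there are points $x_n$ with $f(x_n)\to\sup f$, $|\nabla f(x_n)|\leq1/n$, and $\Hess f\leq1/n$ on unit vectors at $x_n$.}

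\section{Constructing the maximal surface}\label{sec:max}

\subsection{The Gauss equation}
Write $I=e^{2u}|dz|^2$ and $q=q(z)dz^2$, and let $\lambda=e^{-2u}|q|$. The Gauss equation for a surface with fundamental forms $I$ and $\Re(q)$ is $K_I=-1+\lambda^2$, that is,
\begin{equation}\label{eq:gauss}
\Delta u=e^{2u}-e^{-2u}|q|^2 .
\end{equation}

\begin{lemma}\label{lm:bound}
If $u$ solves \eqref{eq:gauss} near a closed Euclidean disc of radius $r$ on which $|q|\leq4/r^2$, then $e^{2u}\leq8/r^2$ at the centre.
\end{lemma}

\begin{proof}
Let $e^{2v}|dz|^2$ be the Poincar\'e metric of the disc. Then $\Delta v=e^{2v}\geq4/r^2$, with equality at the centre. The function $e^{2(u-v)}$ attains its maximum $c$ at an interior point, where $0\geq\Delta(u-v)\geq e^{2v}(c-c^{-1}-1)$. Hence $c\leq2$.
\end{proof}

With interior elliptic estimates this gives \emph{compactness}: if $q_n\to q$ locally uniformly, then solutions $u_n$ that are locally uniformly bounded below subconverge, smoothly on compact sets, to a solution for $q$.

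\begin{lemma}\label{lm:unique}
For a holomorphic $q$ on $\D$ or $\C$, at most one complete metric solves \eqref{eq:gauss}.
\end{lemma}

\begin{proof}
If $I$ and $e^{2w}I$ are two, then $\Delta_Iw=e^{2w}-1+\lambda^2(1-e^{-2w})$. Where $w>0$, the negative function $f=-e^{-w}$ therefore satisfies
\[
e^{-w}\Delta_If+|\nabla f|^2=e^{-2w}\Delta_Iw\geq1-e^{-2w}.
\]
Since $K_I\geq-1$, Omori's theorem applies to $f$ and rules out $\sup w>0$. By symmetry $w=0$.
\end{proof}

\begin{prop}\label{prop:pde}
For every holomorphic $q$ on $\D$, equation \eqref{eq:gauss} has a complete solution $I$. It satisfies $I\geq h_0$ and $\lambda<1$. If $q_n\to q$ locally uniformly, the solutions converge smoothly on compact sets.
\end{prop}

\begin{proof}
On the disc $\{|z|\leq1-1/n\}$, the metric $h_0$ is a subsolution, and a constant $C$ with $e^{2C}|dz|^2\geq\max(h_0,|q|)$ is a supersolution. So there is a solution between them with boundary value $C$. Away from the zeros of $q$,
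\begin{equation}\label{eq:lambda}
\Delta\log\lambda=2e^{2u}(\lambda^2-1),
\end{equation}
so this solution has $\lambda\leq1$ by the maximum principle. Compactness gives a solution on $\D$ with $\lambda\leq1$ and $I\geq h_0$, which is therefore complete. By \eqref{eq:lambda} and the strong maximum principle, the set $\{\lambda=1\}$ is open and closed. It is empty, because $\D$ has no complete flat conformal metric. The last claim follows from compactness, the bound $I\geq h_0$ and Lemma \ref{lm:unique}.
\end{proof}

\subsection{The two frames}
For this solution, define the $1$-forms
\[
\alpha=e^udz,\qquad\eta=e^{-u}\bar q\,d\bar z,\qquad\omega=\tfrac12(u_zdz-u_{\bar z}d\bar z).
\]
Writing $\bullet$ for either $l$ or $r$, put
\[
\beta_l=\tfrac12(\alpha+i\eta),\qquad\beta_r=\tfrac12(-\alpha+i\eta),\qquad\Omega_\bullet=\omega+\beta_\bullet\kappa .
\]
As $\omega$ is imaginary, $\Omega_\bullet$ takes values in $\mathfrak{sl}(2,\R)$, and
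\[
d\Omega_\bullet+\Omega_\bullet\wedge\Omega_\bullet=(d\omega+\beta_\bullet\wedge\bar\beta_\bullet)+(d\beta_\bullet+2\omega\wedge\beta_\bullet)\kappa .
\]
The first bracket is $\frac14(-\Delta u+e^{2u}-e^{-2u}|q|^2)\,dz\wedge d\bar z=0$. The second vanishes because $d\alpha=-2\omega\wedge\alpha$ and $d\eta=-2\omega\wedge\eta$. Hence there are maps $F_\bullet:\D\to\SL$ with $F_\bullet^{-1}dF_\bullet=\Omega_\bullet$, unique up to a constant factor on the left.

Under a change of coordinate $z=z(w)$, with $2\psi=\arg z'$, the forms $\alpha,\eta$ are multiplied by $e^{-2i\psi}$ and $\omega$ becomes $\omega+i\,d\psi$. So $F_\bullet$ becomes $F_\bullet e^{i\psi}$, and the maps
\[
\sigma=F_lF_r^{-1}:\D\to\SL,\qquad G_\bullet=[F_\bullet]:\D\to\h^2
\]
can be computed in any conformal coordinate.

\begin{proof}[Proof of Theorem \ref{A}]
Let $N=F_l\,i\,F_r^{-1}$. Then
\[
d\sigma=F_l(\Omega_l-\Omega_r)F_r^{-1}=F_l\,\alpha\kappa\,F_r^{-1},\qquad
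dN=F_l(\Omega_li-i\Omega_r)F_r^{-1}=F_l\,\eta\kappa\,F_r^{-1}.
\]
So $\sigma$ has induced metric $|\alpha|^2=I$, future unit normal $N$, and second fundamental form $\langle dN,d\sigma\rangle=\Re(\alpha\bar\eta)=\Re(q)$. This form is traceless, so $\sigma$ is maximal; equivalently, $\Delta_I\sigma=2\sigma$. By Lemma \ref{lm:graph}, $\sigma$ gives an embedding in $\AdS$. Uniqueness follows from Lemma \ref{lm:unique}, since the two fundamental forms determine an immersion up to isometry.

The same lemma shows that every deck transformation $\gamma$ preserves $I$. Treating $\gamma$ as a change of coordinate, we get
\begin{equation}\label{eq:equiv}
F_\bullet(\gamma z)\,e^{\frac i2\arg\gamma'(z)}=\rho_\bullet(\gamma)F_\bullet(z)
\end{equation}
for constant matrices $\rho_l(\gamma),\rho_r(\gamma)$, defined up to a common sign. Thus $G_\bullet$ is $\rho_\bullet$-equivariant and $\sigma$ is $\rho$-equivariant.
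\end{proof}

\section{Computing the holonomy}\label{sec:hol}

Since $|\eta|=\lambda|\alpha|$ and $\lambda<1$, each $G_\bullet$ is an orientation-preserving local diffeomorphism. So $h_\bullet=G_\bullet^*h_0=4|\beta_\bullet|^2$ is a hyperbolic metric on $\Sigma$ with holonomy $\rho_\bullet$, and
\begin{equation}\label{eq:compare}
(1-\lambda)^2I\leq h_\bullet\leq4I .
\end{equation}
We have to identify its ends.

\subsection{Coordinates at a double pole}
Fix a puncture with $R\neq0$ and a peripheral element $\gamma$ around it. Locally $q=R(dz/z+df)^2$ with $f$ holomorphic at $0$, so after replacing $z$ by $ze^f$ we have $q=R\,dz^2/z^2$. Choose $\tau=\tau_1+i\tau_2$ with $\tau^2=4\pi^2iR$, and put $z=e^{2\pi i\zeta/\tau}$, where $\zeta=\zeta_1+i\zeta_2$. The $\gamma$-invariant lift of the end is then a half-plane on which $y=\Im(\zeta/\tau)$ is large, and there
\[
q=i\,d\zeta^2,\qquad\gamma(\zeta)=\zeta+\tau .
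\]
Define $\ell_l=2|\tau_1|$, $\ell_r=2|\tau_2|$ and $\epsilon=\sgn(\tau_1\tau_2)=\sgn\Re R$. These are the lengths announced in Theorem \ref{B}, and
\begin{equation}\label{eq:residue}
\ell_l^2-\ell_r^2+2i\epsilon\,\ell_l\ell_r=4\tau^2=16\pi^2iR .
\end{equation}
In the coordinate $\zeta$,
\begin{equation}\label{eq:beta}
\beta_l=\cosh u\,d\zeta_1+i\sinh u\,d\zeta_2,\qquad
\beta_r=-\sinh u\,d\zeta_1-i\cosh u\,d\zeta_2 .
\end{equation}

All limits below are uniform as $y\to+\infty$. We have $u>0$ because $\lambda<1$. By compactness, any sequence of translates $u(\cdot+c_n)$ with $y(c_n)\to\infty$ subconverges to a non-negative solution on $\C$. This solution is complete, so it is zero by Lemma \ref{lm:unique}. Hence $u\to0$ and $du\to0$, and
\[
\Omega_l\to\kappa\,d\zeta_1,\qquad\Omega_r\to-i\kappa\,d\zeta_2 .
\]
Put $s_l=\sgn(\tau_1)\zeta_1$ and $s_r=\sgn(\tau_2)\zeta_2$. When $\ell_\bullet>0$, the limit reads
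\[
\Omega_\bullet\to A_\bullet\,ds_\bullet,\qquad ds_\bullet(\tau)=\ell_\bullet/2,
\]
where $A_l=\pm\kappa$ and $A_r=\pm i\kappa$ are orthogonal reflections of $\R^2$. Note that each eigenline of $A_l$ makes an angle $\pi/4$ with each eigenline of $A_r$.

\subsection{Eigenvectors in the moving frame}

\begin{lemma}\label{lm:key}
Suppose that $\ell_\bullet>0$, and drop the index $\bullet$. Then $\rho(\gamma)$ is hyperbolic with translation length $\ell$. Let $e^\pm\in\C$ span the lines $x^\pm(\gamma)$, with $\det(e^+,e^-)=1$, and write
\[
v^\pm=F^{-1}e^\pm,\qquad v^-/v^+=e^{a+ib},\quad 0<b<\pi .
\]
Then the line $\R v^\pm$ tends to the $(\pm1)$-eigenline of $A$. Moreover $b\to\pi/2$ and $da\to2\,ds$.
\end{lemma}

\begin{proof}
Since $\Omega$ is $\tau$-periodic, $F(\zeta+\tau)=MF(\zeta)$ for a lift $M\in\SL$ of $\rho(\gamma)$. The solution of a linear differential equation on a compact interval depends continuously on the coefficients. Applied to the segment $[\zeta,\zeta+\tau]$, this gives
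\[
F(\zeta)^{-1}MF(\zeta)=F(\zeta)^{-1}F(\zeta+\tau)\longrightarrow\exp(\ell A/2).
\]
Taking traces, $M$ has the distinct eigenvalues $\exp(\pm\ell/2)$. The $v^\pm$ are the corresponding eigenvectors of the left-hand side, so their lines tend to the eigenlines of $A$. These are orthogonal, so $b\to\pi/2$. Finally $dv^\pm=-\Omega v^\pm$, and with the Euclidean scalar product of $\R^2$,
\[
d\log|v^\pm|=-\frac{(\Omega v^\pm)\cdot v^\pm}{|v^\pm|^2}\longrightarrow\mp\,ds .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider first an end with $\ell_\bullet>0$, in the notation of the lemma. The map $[F]\mapsto F^{-1}e^-/F^{-1}e^+$ is an isometry from $\h^2$ to the upper half-plane; when $(e^+,e^-)=(1,i)$ it is the Cayley transform. In this model $G=e^{a+ib}$, and $\rho(\gamma)$ is multiplication by $e^\ell$, with axis $\{b=\pi/2\}$. Since $da(\tau)\to\ell>0$, the functions $(a,y)$ identify a half-plane $\{y\geq y_0\}$ with $\R\times[y_0,\infty)$. In these coordinates $\partial b/\partial y\neq0$, because $G$ is a local diffeomorphism. So for each $a$ the function $b(a,\cdot)$ tends strictly monotonically to $\pi/2$. Hence $G$ maps $\{y>y_0\}$ diffeomorphically onto the open strip between the curve $b=b(a,y_0)$ and the axis. Dividing by $\gamma$, the end is a one-sided collar of a closed geodesic of length $\ell$.

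We claim that every other end of $h_\bullet$ is complete and has arbitrarily short peripheral loops. If $R\neq0$ and $\ell_l=0$, then $y$ is a multiple of $\zeta_1$. By \eqref{eq:beta} we have $h_l\geq4\,d\zeta_1^2$, and a loop on which $y$ is constant has length $2\int\sinh u\,|d\zeta_2|\to0$. The case $\ell_r=0$ is symmetric. If $R=0$, use a cusp coordinate $z=e^{iw}$, in which $h_0=|dw|^2/(\Im w)^2$ and $q=O(e^{-\Im w})dw^2$. Then $\lambda\leq|q|/h_0\to0$, and $e^{2u}\to0$ by Lemma \ref{lm:bound} with $r$ arbitrarily large. The claim now follows from \eqref{eq:compare}.

After adding the boundary geodesics, $(\Sigma,h_\bullet)$ is therefore complete, so each remaining end is a cusp or a funnel. The short loops exclude funnels.
\end{proof}

If $\epsilon\neq0$, Lemma \ref{lm:key} applies to both frames. In the direction $i\tau$, which points into the end, it gives
\begin{equation}\label{eq:drift}
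da_l(i\tau)\to-\epsilon\,\ell_r,\qquad da_r(i\tau)\to\epsilon\,\ell_l .
\end{equation}

\section{Description of the curve at infinity}\label{sec:boundary}

Let $\Lambda_\rho$ be the closure of $\{(x_l^+(\gamma),x_r^+(\gamma)):\gamma\neq1\}$. For a peripheral element $\gamma$ around a puncture with $\epsilon=\sgn\Re R$, write $x_\bullet^\pm=x_\bullet^\pm(\gamma)$ and $J_\bullet=J_\bullet(\gamma)$, and define
\[
T(\gamma)=\begin{cases}
(J_l\times\{x_r^+\})\cup(\{x_l^-\}\times J_r)&\text{if }\epsilon\geq0,\\
(\{x_l^+\}\times J_r)\cup(J_l\times\{x_r^-\})&\text{if }\epsilon\leq0.
\end{cases}
\]
This is a path from $(x_l^+,x_r^+)$ to $(x_l^-,x_r^-)$, both of which lie in $\Lambda_\rho$. If $\epsilon=\pm1$, it is a saw-tooth with vertex $(x_l^{-\epsilon},x_r^{\epsilon})$, future-directed for $\epsilon=1$ and past-directed for $\epsilon=-1$. If $\epsilon=0$, the two formulas agree; they give a light-like segment when $R\neq0$ and a point when $R=0$. Theorem \ref{C} thus asserts that
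\begin{equation}\label{eq:curve}
\Gamma=\Lambda_\rho\cup\bigcup_{\gamma\text{ peripheral}}T(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{The curve contains $\Lambda_\rho$.} Let $\gamma\neq1$. The embedded circle $\Gamma$ projects onto both factors. If it lay in the union of $\{x_l^-(\gamma)\}\times\RP$ and $\RP\times\{x_r^-(\gamma)\}$, it would contain both of these circles, which is impossible. So $\Gamma$ has a point outside them. Its iterates under $\rho(\gamma)$ stay in $\Gamma$ and tend to $(x_l^+(\gamma),x_r^+(\gamma))$.

\emph{It contains the vertices.} Let $\gamma$ be peripheral with $\epsilon\neq0$. The four linear forms $x\mapsto\det(e_l^\pm,xe_r^\pm)$, with independent signs, are coordinates on the space of matrices. Since $\sigma=F_lF_r^{-1}$, Lemma \ref{lm:key} gives
\[
|\det(e_l^\pm,\sigma e_r^\pm)|=|\det(v_l^\pm,v_r^\pm)|=\bigl(\sin\tfrac\pi4+o(1)\bigr)\,|v_l^\pm|\,|v_r^\pm| .
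\]
Recall that $a_\bullet=\log(|v_\bullet^-|/|v_\bullet^+|)$. Along a ray of direction $i\tau$ we have $a_l\to-\epsilon\infty$ and $a_r\to\epsilon\infty$, by \eqref{eq:drift}. So the coordinate $\det(e_l^{\epsilon},\sigma e_r^{-\epsilon})$ dominates the other three. Hence $\sigma$ converges projectively to a matrix with image $\R e_l^{-\epsilon}$ and kernel $\R e_r^{\epsilon}$, which is the vertex of $T(\gamma)$.

\emph{It contains the segments.} Consider a non-degenerate segment of $T(\gamma)$, say $J_l\times\{x\}$, where $x$ is fixed by $\rho_r(\gamma)$. Its endpoints lie in $\Gamma$. By monotonicity, $\Gamma$ contains $J\times\{x\}$, where $J$ is either $J_l$ or the complementary arc. Suppose the latter, and take $\delta\in\pi_1(\Sigma)$ not commuting with $\gamma$. In a Fuchsian group, non-commuting elements share no fixed point at infinity. So the limit point $x_l^+(\delta)$ is interior to $J$, and by monotonicity the only point of $\Gamma$ above it is $(x_l^+(\delta),x)$. The first step then gives $x_r^+(\delta)=x$, a fixed point shared by $\rho_r(\delta)$ and $\rho_r(\gamma)$. This contradiction shows that $J=J_l$. Vertical segments are treated in the same way.

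\emph{It contains nothing else.} Let $\Gamma_0\subset\Gamma$ be the right-hand side of \eqref{eq:curve}. The paths $T(\gamma)$ meet $\Lambda_\rho$, and only finitely many have diameter above a given positive number, so $\Gamma_0$ is closed. By the description of limit sets in Section \ref{sec:spaces}, it projects onto both factors. If an open arc of $\Gamma$ missed $\Gamma_0$, one coordinate would be non-constant along it. By monotonicity, an intermediate value of that coordinate would be taken nowhere else on $\Gamma$, hence nowhere on $\Gamma_0$. So $\Gamma_0=\Gamma$.
\end{proof}

\section{Parameterising the regular structures}\label{sec:param}

By Theorem \ref{B}, the map $\Phi$ takes values in $\DF$. Its source and target are manifolds of dimension $2m+2k$. We show that it is continuous and injective, with closed image.

\begin{prop}\label{prop:cont}
The maps $\Phi$ and $\Psi$ are continuous.
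\end{prop}

\begin{proof}
Let $(\phi_n,q_n)\to(\phi,q)$, and normalise all frames by $F_\bullet(0)=1$. By Proposition \ref{prop:pde} the frames converge locally uniformly, so $\rho_n\to\rho$ by \eqref{eq:equiv}. Thus the $\R^{2m}$-component of $\Phi$ is continuous. By \eqref{eq:residue}, its $\C^k$-component is $16\pi^2i(R_1,\dots,R_k)$, which is continuous too. Since $\sigma_n\to\sigma$, the $1$-Lipschitz functions of Lemma \ref{lm:graph} converge pointwise on $H$, hence uniformly on $\overline H$. So $\Gamma_n\to\Gamma$.
\end{proof}

\begin{prop}\label{prop:inj}
The map $\Phi$ is injective.
\end{prop}

\begin{proof}
Suppose that $\Phi(X,q)=\Phi(X',q')$, and let $S,S'\subset\SL$ be the images of $\sigma,\sigma'$. After an isometry $\rho=\rho'$, and then $\Gamma=\Gamma'$ by \eqref{eq:curve}. Replacing $F_l'$ by $-F_l'$ if necessary, we also have $\hat\Gamma=\hat\Gamma'$. Consider $B(x,x')=\langle x,x'\rangle$ on the Riemannian product $S\times S'$.

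Fix $x'$ and let $f=B(\cdot,x')$. The function $p_0f$ extends continuously to $\overline H$, and it is negative on the equator by \eqref{eq:dist} for $S'$. So $f$ tends to $-\infty$ at infinity and attains a maximum, at which $2f=\Delta_If\leq0$. Hence $B\leq0$.

Now fix $(x,x')$. The orthogonal complement of $T_xS$ in the space of matrices is negative definite, so the orthogonal projection $T_{x'}S'\to T_xS$ does not decrease norms. Its singular value decomposition gives orthonormal bases $(w_1,w_2)$ of $T_xS$ and $(w_1',w_2')$ of $T_{x'}S'$ with $\langle w_j,w_j'\rangle\geq1$. For $W_j=(w_j,w_j')$,
\[
\sum_{j=1}^2\Hess B(W_j,W_j)=\langle\Delta_I\sigma,x'\rangle+\langle x,\Delta_{I'}\sigma'\rangle+2\sum_{j=1}^2\langle w_j,w_j'\rangle\geq4(B+1).
\]
The product is complete with sectional curvature at least $-1$, and $|W_j|^2=2$. So Omori's theorem gives $B\leq-1$. By \eqref{eq:product}, the points of $S$ and $S'$ above any $p\in H$ must then coincide. Thus $S=S'$.

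The map $\sigma'^{-1}\circ\sigma$ is therefore $\pi_1(\Sigma)$-equivariant and preserves both fundamental forms. It also preserves orientation: for either embedding, a positive orthonormal tangent frame followed by the future normal is the image of $(\kappa,i\kappa,i)$ under an element of the connected group $\SL\times\SL$. So it is a biholomorphism identifying $(X,q)$ with $(X',q')$.
\end{proof}

\begin{prop}\label{prop:proper}
If $\Phi(X_n,q_n)$ converges, then $(X_n,q_n)$ has a convergent subsequence.
\end{prop}

\begin{proof}
Both metrics converge in Fricke space, so after applying isometries the representations $\rho_n$ converge. Each surface $S_n$ is a graph over $H$, so it meets the compact circle $\SO$ above the pole $(1,0)$ at a point $x_n$. Choose the uniformisation $\phi_n$ so that $\sigma_n(0)=x_n$. By \eqref{eq:dist}, for every $\gamma\in\pi_1(\Sigma)$,
\begin{equation}\label{eq:bounded}
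\sup_n\ \cosh d_{I_n}\bigl(0,\phi_n(\gamma)0\bigr)\leq\sup_n\ |\langle x_n,\rho_n(\gamma)x_n\rangle|<\infty .
\end{equation}
Since $I_n\geq h_0$, each sequence $\phi_n(\gamma)$ is bounded. So a subsequence of $\phi_n$ converges to the holonomy $\phi$ of a point of Teichm\"uller space.

Suppose that $q_n$ is unbounded in the bundle. Along a subsequence we can write $q_n=c_n\hat q_n$ with $c_n\to+\infty$ and $\hat q_n\to\hat q\neq0$. Fix $\gamma\neq1$, and choose $0<r<r'<|\phi(\gamma)0|$ such that $\hat q$ has no zero in the annulus $\{r\leq|z|\leq r'\}$. For large $n$, every path from $0$ to $\phi_n(\gamma)0$ crosses this annulus. Since $I_n\geq|q_n|$, its length is at least a fixed positive multiple of $\sqrt{c_n}$. This contradicts \eqref{eq:bounded}. So $q_n$ is bounded and subconverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Propositions \ref{prop:cont} and \ref{prop:inj} and invariance of domain, $\Phi$ is a homeomorphism onto an open subset of $\R^{2m}\times\C^k$. This subset is closed by Proposition \ref{prop:proper}, so it is the whole space.

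An essential embedded circle $\Gamma$ cannot contain both of the saw-teeth associated with a peripheral element, since together they bound the rectangle $J_l\times J_r$. By \eqref{eq:curve}, a regular pair $(\rho,\Gamma)$ therefore determines the signs, and $\Phi=\Pi\circ\Psi$ for a map $\Pi:\GH\to\DF$.

The map $\Pi$ is continuous. Indeed, let $(\rho_n,\Gamma_n)\to(\rho,\Gamma)$, so that the Fenchel--Nielsen coordinates converge. At a puncture where $\ell_l\ell_r=0$ in the limit, the coordinate \eqref{eq:coord} converges whatever the signs are. At any other puncture, the sign of $\Gamma_n$ is eventually that of $\Gamma$, for otherwise $\Gamma$ would contain both saw-teeth. Finally, $\Psi$ is continuous, and it is onto $\GH$ by definition. As $\Pi\circ\Psi$ is a homeomorphism, so are $\Psi$ and $\Pi$.
\end{proof}

\section{Application to minimal Lagrangian maps}\label{sec:lag}

As in \cite{Tam}, we call a map between hyperbolic surfaces \emph{minimal Lagrangian} if it has the form $f'\circ f^{-1}$, where $f,f'$ are orientation-preserving harmonic diffeomorphisms from one Riemann surface with opposite Hopf differentials.

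\begin{proof}[Proof of Theorem \ref{E}]
For each of the $2^n$ choices of signs, Theorem \ref{D} gives a pair $(X,q)$ and isometries $f:(\Sigma,h_l)\to(\Sigma,h)$ and $f':(\Sigma,h_r)\to(\Sigma,h')$ isotopic to the identity. As maps from $X$, their Hopf differentials are the $(2,0)$-parts of $|\alpha\pm i\eta|^2$, namely $\mp iq$. A diffeomorphism with holomorphic Hopf differential is harmonic, so $f'\circ f^{-1}$ is minimal Lagrangian.

At an end that is a boundary for only one of the metrics, this map matches a collar with a cusp, so there is no extension. At a common boundary, $a_\bullet$ is the arc-length position of the orthogonal projection to the boundary geodesic. The function $a_r/\ell_r-a_l/\ell_l$ is $\tau$-periodic, so by \eqref{eq:drift} it tends uniformly to $\epsilon\infty$. An arc that meets the boundary of $(\Sigma,h)$ orthogonally is therefore sent to a curve that winds infinitely often around the boundary of $(\Sigma,h')$, in the direction given by $\epsilon$. So the map does not extend, and different signs give different maps.
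\end{proof}

\end{document}
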